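# Exact peak height statistics and a Porter–Thomas bound for periodic orbit effects in a chaotic quantum dot

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the Gaussian theory of Coulomb blockade peak heights for a time-reversal invariant dot with two arbitrarily correlated single-channel leads. All integer moments are found in closed form. The distribution is a superposition of Porter–Thomas laws, with positive weights at two endpoints and negative weights in between. This structure yields a sharp bound: for any short-time dynamics, the normalized heights fluctuate at least as strongly as in random matrix theory, by every convex measure. For leads on unstable orbits we obtain the exact dependence on the instability exponent and lead widths, prove monotonicity in the exponent, and correct earlier asymptotic laws. In particular, for two matched leads on one orbit of an asymmetric dot, the mean height falls from 1/2 to 1/4 of the mean partial width as the instability grows.

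## I. Introduction

A quantum dot coupled weakly to two leads conducts only at isolated values of the gate voltage. When the temperature lies well above the resonance widths and well below the level spacing, each conductance peak probes one eigenstate. Its height is proportional to

$$g=\frac{\Gamma_a\Gamma_b}{\Gamma_a+\Gamma_b},\tag{1}$$

where $\Gamma_a$ and $\Gamma_b$ are the partial widths of that state. Random matrix theory (RMT) treats the two decay amplitudes as independent Gaussians [1,2]. With time-reversal symmetry, and mean partial widths $s_a$ and $s_b$, it gives

$$g=\bar g\,r,\qquad \bar g=\left(s_a^{-1/2}+s_b^{-1/2}\right)^{-2}.\tag{2}$$

Here $r$ is a Porter–Thomas variable, the square of a standard Gaussian. In probability theory this is Shepp's identity [3].

Short periodic orbits make the mean widths oscillate with energy [4]. Kaplan [5] calculated the resulting height distribution for several lead placements. He treated the two leads as either independent or perfectly correlated, and derived asymptotic forms for a small instability exponent $\beta$. In each placement the inverse participation ratio (IPR), $\langle g^2\rangle/\langle g\rangle^2$, exceeded the RMT value 3.

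Two leads joined by a short trajectory are in general only partly correlated. Correlated leads have been treated for broken time-reversal symmetry [6], but the time-reversal invariant problem has proved harder. Vallejos, Lewenkopf and Mucciolo [7] gave the mean to second order in the correlation and reported that they could not obtain the distribution. Narimanov, Baranger, Cerruti and Tomsovic [8] reduced the distribution to an integral, then discarded the correlation to evaluate it. Other work has developed the joint statistics of scarred amplitudes [9] and finite-size corrections to intensities [10]. We know of no solution for the nonlinear quantity (1), or of any general constraint on its fluctuations.

Here we keep the correlation to all orders. Our main result is that, for any short-time dynamics and every convex function $\Omega$,

$$\big\langle\Omega(g)\big\rangle\ \ge\ \big\langle\Omega(\langle g\rangle\,r)\big\rangle .\tag{3}$$

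In particular, $\langle g^n\rangle\ge(2n-1)!!\,\langle g\rangle^n$, and the IPR is at least 3. We also give the exact statistics for leads on periodic orbits at all $\beta$ and all lead widths. As in Refs. [5,7,8], Gaussian amplitude statistics are assumed, and the motion near an orbit is linearized. Our exact formulas involve no further approximation.

Section II obtains the covariance of the amplitudes. Section III derives the moments, the distribution and the bound (3), and applies them to the different lead placements. Section IV contains checks, and Section V concludes. One convexity estimate is proved in the Appendix.

## II. Scars and lead amplitudes: basic results

Write $\Gamma_a=x^2$ and $\Gamma_b=y^2$. We assume [8,9] that, for resonances near energy $E$, the pair $(x,y)$ is a centered real Gaussian vector with covariance

$$C(E)=\begin{pmatrix}s_a&c\\c&s_b\end{pmatrix},\qquad C_{jk}(E)=\sum_t e^{iEt}\langle\phi_j|\phi_k(t)\rangle .\tag{4}$$

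The $\phi_j$ are the transverse lead modes, and the sum runs over the short-time passages between them, at times of both signs. If the dot has a spatial symmetry, the assumption applies within each symmetry class.

We set $\hbar$, the orbit period and the mean partial width to one. Unequal barriers merely rescale $x$ and $y$. Averages at fixed $C$ are written $\langle\cdot\rangle_C$, averages over energy $[\cdot]_E$, and full averages $\langle\cdot\rangle$.

Suppose that an unstable orbit meets both leads at normal incidence. It then retraces itself, with $a$ and $b$ as its ends. Let $(t_{ij})$ be the transverse linear map from $a$ to $b$. By time reversal, the return map is obtained by exchanging $t_{11}$ and $t_{22}$. The monodromy trace is $2(2t_{11}t_{22}-1)$, so instability means $t_{11}t_{22}>1$ or $t_{11}t_{22}<0$.

Rescale the transverse coordinate at each end so that $|t_{11}|=|t_{22}|$ and $|t_{12}|=|t_{21}|$. After a quarter turn of phase space at one or both ends, if needed, both legs become the flow of $K=(p^2-q^2)/2$ for a time $\beta/2$, up to a sign. The sign acts trivially on even states, and all these operations map real Gaussians to real Gaussians. Each leg is therefore $e^{-i\theta/2}e^{-i\beta K/2}$, where $\theta$ is the phase of the orbit. The lead modes take the form

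$$\phi_j\propto e^{-\omega_jq^2/2},\qquad \omega_j=\tan(\pi/4+\alpha_j/2),\qquad |\alpha_j|<\pi/2 .$$

The non-optimality parameter of Ref. [5] is $Q=\tan\alpha$. A Gaussian integral gives

$$\langle\phi_b|e^{-itK}|\phi_a\rangle=\frac{(4\omega_a\omega_b)^{1/4}}{\sqrt{(\omega_a+\omega_b)\cosh t+i(\omega_a\omega_b-1)\sinh t}}=\frac{(\cos\alpha_a\cos\alpha_b)^{1/4}}{\sqrt{\cosh[t+i(\alpha_a+\alpha_b)/2]}} .\tag{5}$$

By the standard Fourier transform of $(\cosh t)^{-1/2}$, this equals $\int\sqrt{f_{\alpha_a}f_{\alpha_b}}\,e^{-i\lambda t}d\lambda$, with

$$f_\alpha(\lambda)=\frac{\sqrt{\cos\alpha}}{(2\pi)^{3/2}}\,e^{\alpha\lambda}\left|\Gamma\!\left(\tfrac14+\tfrac{i\lambda}{2}\right)\right|^2 .\tag{6}$$

This Gamma-function density is familiar from studies of hyperbolic points [11].

In Eq. (4), the diagonal elements sum over integer times and $c$ sums over half-integer times. With $\lambda_l=(E-\theta+2\pi l)/\beta$, Poisson summation yields

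$$s_j(E)=S_\beta(E-\theta)\equiv\frac{2\pi}{\beta}\sum_{l\in\mathbb Z}f_{\alpha_j}(\lambda_l),\tag{7}$$

$$c(E)=\frac{2\pi}{\beta}\sum_{l\in\mathbb Z}(-1)^l\sqrt{f_{\alpha_a}(\lambda_l)f_{\alpha_b}(\lambda_l)} .\tag{8}$$

The correlation is thus of order unity, with no small factor of $\hbar$. If no short trajectory joins the leads, then $c=0$. In that case Eq. (7) holds for each lead that lies on an orbit, and $s_j=1$ for a generic lead.

We need two properties of the envelope. First, Stirling's formula gives, as $\lambda\to+\infty$,

$$f_\alpha(\pm\lambda)\simeq\sqrt{\frac{\cos\alpha}{\pi\lambda}}\;e^{-\kappa_\pm\lambda},\qquad\kappa_\pm=\frac\pi2\mp\alpha .\tag{9}$$

Second, increasing $\beta$ smooths the envelope. For $\beta'>\beta$ there is a probability measure $\nu$ such that

$$S_{\beta'}(\varepsilon)=\int S_\beta(\varepsilon-z)\,\nu(dz).\tag{10}$$

This is the known self-decomposability of Meixner laws [12]. To see it, write the autocorrelation (5) as the symmetric product $A(t)=\prod_{j\in\mathbb Z}(1+it/u_j)^{-1/2}$, with $u_j=\pi(j+\frac12)-\alpha$. A factor with $u_j>0$ contributes to $A(\beta't)/A(\beta t)$ the function

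$$\exp\left\{\frac12\int_0^\infty(e^{-itz}-1)\,\frac{e^{-u_jz/\beta'}-e^{-u_jz/\beta}}{z}\,dz\right\}.$$

This is the characteristic function of a compound Poisson law. Factors with $u_j<0$ give mirror images of such laws. By Lévy's continuity theorem the whole ratio is a characteristic function, which proves Eq. (10).

## III. Conductance peak heights in chaotic systems

### A. Arbitrarily placed leads: moments

In this subsection and the next two, $C$ is an arbitrary covariance matrix. Define

$$\Delta=\sqrt{\det C},\qquad Z=s_a+s_b+2\Delta,\qquad\rho=c/\sqrt{s_as_b}.$$

Let $\sigma_1\ge\sigma_2$ be the principal standard deviations, $\varphi$ the angle of the major axis, and $\eta=(\sigma_1-\sigma_2)/(\sigma_1+\sigma_2)$. Then

$$z\equiv x+iy=\tfrac12\sqrt Z\,R\,e^{i\varphi}\left(e^{i\psi}+\eta e^{-i\psi}\right),$$

where $\psi$ is uniform and independent of $R$, and $\langle R^{2n}\rangle=2^nn!$. Since $g=\frac14|z|^2\sin^2(2\arg z)$,

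$$g^n=16^{-n}\sum_{j=-n}^n(-1)^j\binom{2n}{n+j}z^{n+2j}\bar z^{\,n-2j}.$$

Expanding each term in $\eta$ and averaging over $\psi$, we obtain every integer moment as a finite sum:

$$\langle g^n\rangle_C=n!\left(\frac Z{32}\right)^n\sum_{j=-n}^n(-1)^j\binom{2n}{n+j}\cos(4j\varphi)\,b_{n,|j|},\tag{11}$$

$$b_{n,j}=\sum_{l=0}^n\binom{n+2j}{2j+l}\binom{n-2j}{l}\eta^{2j+2l}.\tag{12}$$

The upper entry $n-2j$ may be negative. For $n=1$ and $n=2$ these formulas give

$$\bar g\equiv\langle g\rangle_C=\frac Z{16}\left[1+\eta^2-(3\eta^2-\eta^4)\cos4\varphi\right],$$

$$\langle g^2\rangle_C-3\bar g^2=\frac{3Z^2}{256}\,\eta^2(1-\eta^2)^2(1-\cos4\varphi)\left[2-\eta^2(1+\cos4\varphi)\right].$$

Substituting $\Delta=Z(1-\eta^2)/4$ and $c=\frac12Z\eta\sin2\varphi$, we find

$$\bar g=\frac{s_as_b}{Z}+\frac{2\Delta c^2}{Z^2},\tag{13}$$

$$\langle g^2\rangle_C=3\bar g^2+\frac{12\,\Delta^2c^2\,(\Delta Z+c^2)}{Z^4}.\tag{14}$$

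### B. Arbitrarily placed leads: distribution

For $\rho=0$ or $|\rho|=1$ the distribution is Porter–Thomas. We therefore take $0<\rho<1$ and $s_a\ge s_b$, without loss of generality. Put $k_j=[s_j(1-\rho^2)]^{-1/2}$ and $w_0=\frac12\ln(k_b/k_a)\ge0$.

Change variables to $x^2=g(1+e^{2w})$ and $y^2=g(1+e^{-2w})$. This gives the integral representation also found in Ref. [8]:

$$P(g|C)=\frac1{\pi\Delta}\sum_\pm\int_{-\infty}^\infty e^{-gF_\pm(w)/2}\cosh w\,dw,\tag{15}$$

$$F_\pm(w)=k_a^2+k_b^2+2k_ak_b\left[\cosh2(w-w_0)\mp2\rho\cosh w\right].\tag{16}$$

The label $\pm$ is the sign of $xy$. Each $F_\pm$ has exactly one critical point, a nondegenerate minimum. For $F_-$ this follows from convexity, and for $F_+$ it is shown in the Appendix. Call the minimum values $U_1=\min F_+$ and $U_2=\min F_-$, so that $0<U_1<U_2$.

The key step is to introduce

$$N(U)=\frac2{\pi\Delta}\sum_\pm\int_{F_\pm<U}\frac{\cosh w\,dw}{\sqrt{U-F_\pm(w)}} .\tag{17}$$

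Exchanging the order of integration gives $\int_0^\infty N(U)e^{-gU/2}dU=\sqrt{8\pi/g}\,P(g|C)$. Integrating by parts,

$$P(g|C)=\int\sqrt{\frac U{2\pi g}}\,e^{-gU/2}\,\mu(dU),\qquad\mu(dU)=\frac{dN(U)}{\sqrt U}.\tag{18}$$

The integrand is the Porter–Thomas density with mean $1/U$. The weight $\mu$ is determined by the behavior of $N$ in three ranges.

*Below $U_1$*, we have $N=0$.

*Above $U_2$*, $N$ is constant. With $t=\pm e^w$, the sum in Eq. (17) becomes

$$\frac12\left(\int_{t_3}^{t_4}-\int_{t_1}^{t_2}\right)\frac{(t+1/t)\,dt}{\sqrt{\Pi(t)}},\qquad \Pi(t)=Ut^2-(1+t^2)(k_a^2t^2-2\rho k_ak_bt+k_b^2),$$

where $t_1<t_2<0<t_3<t_4$ are the roots of $\Pi$. Cut the plane along the two intervals, and choose the branch of $\sqrt{-\Pi}$ that behaves as $k_at^2$ at infinity. This branch equals $-k_b$ at $t=0$. Its values on the upper sides of the right and left cuts are $+i\sqrt\Pi$ and $-i\sqrt\Pi$.

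The sum above is thus $1/4i$ times the integral of $(t+1/t)/\sqrt{-\Pi}$ counterclockwise around both cuts. The residues at infinity and at zero give this contour integral the value $2\pi i(k_a^{-1}+k_b^{-1})$. Hence

$$N(U)=N_\infty\equiv s_a^{-1/2}+s_b^{-1/2}\qquad(U>U_2).\tag{19}$$

*Between $U_1$ and $U_2$*, only $F_+$ contributes, and $N$ is a complete elliptic integral. It is proportional to the period of a particle with coordinate $\sinh w$ in the potential $F_+$. As in the classical problem of relating a period to the shape of a well [13], let $W$ be the width of the well in this coordinate at a given height. Write that height as $\Phi(W^2)$, and define $W_U$ by $\Phi(W_U^2)=U$. Then

$$N(U)=\frac2{\pi\Delta}\int_0^{W_U}\!\frac{dW}{\sqrt{U-\Phi(W^2)}}=\frac2{\pi\Delta}\int_0^1dv\left[\int_{v^2}^1\Phi'(uW_U^2)\,du\right]^{-1/2}.\tag{20}$$

The Appendix proves that $\Phi$ is strictly convex. Therefore $N$ is strictly decreasing on $(U_1,U_2)$.

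Finally, $N$ jumps upward when $U$ passes the minimum of either well. If $w_i$ is the position of that minimum and $F_i''$ the curvature there, the jump is

$$N_i=\frac2\Delta\sqrt{\frac2{F_i''}}\,\cosh w_i .\tag{21}$$

Altogether,

$$\mu=\mu_1\delta_{U_1}+\mu_2\delta_{U_2}-\mu_0,\qquad\mu_i=N_i/\sqrt{U_i}>0\quad(i=1,2),\tag{22}$$

where $\mu_0$ has the positive density $-N'(U)/\sqrt U$ on $(U_1,U_2)$. Normalization of $P$ gives $\int\mu=1$.

Equations (18) and (22) extend Shepp's identity to correlated variables. They also give the head and tail:

$$P(g|C)\simeq\frac{N_\infty}{\sqrt{2\pi g}}\quad(g\to0),\qquad P(g|C)\simeq\frac{N_1e^{-gU_1/2}}{\sqrt{2\pi g}}\quad(g\to\infty).\tag{23}$$

The head does not depend on the correlation. For $s_a=s_b=s$, the parameters are $U_{1,2}=4/[s(1\pm\rho)]$ and $N_{1,2}=[s(1\mp\rho/2)]^{-1/2}$.

### C. The Porter–Thomas bound

Because $\mu$ is not positive, Jensen's inequality cannot be applied to Eq. (18) directly. We use its pattern of signs instead. The first step is to show that

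$$U_1<1/\bar g<N_\infty^2<U_2 .\tag{24}$$

The last inequality follows from $F_-\ge(k_a+k_b)^2>N_\infty^2$. The middle one follows from Eq. (13), since $\Delta<\sqrt{s_as_b}$.

For the first inequality, note that the set $g\ge G$ is the set $x^{-2}+y^{-2}\le1/G$. It consists of four convex pieces, one in each quadrant. In coordinates where the Gaussian is standard, two pieces lie at distance $\sqrt{GU_1}$ from the origin and two at distance $\sqrt{GU_2}$. Enclosing each piece in a half-plane gives

$$\mathrm{Prob}(g>G)\le\mathrm{Prob}(r>GU_1)+\mathrm{Prob}(r>GU_2).\tag{25}$$

By Eq. (18), the left side is asymptotic to $\mu_1\mathrm{Prob}(r>GU_1)$ as $G\to\infty$. Hence $\mu_1\le1$, and

$$\frac1{U_1}-\bar g=\int\left(\frac1{U_1}-\frac1U\right)\mu(dU)>\left(\frac1{U_1}-\frac1{U_2}\right)(1-\mu_1)\ge0 .$$

This proves Eq. (24).

Now set $\tilde\mu=\mu-\delta_{1/\bar g}$. This measure has positive atoms at $U_1$ and $U_2$, and is negative between them. It integrates both $1$ and $1/U$ to zero.

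It suffices to prove Eq. (3) for $\Omega(g)=\max(g-G,0)$. Any convex function is an increasing limit of positive combinations of these plus a linear function. The function $\Psi(v)=\langle\Omega(vr)\rangle$ is convex in $v$. Let $\ell(v)$ be its chord between $1/U_2$ and $1/U_1$. Then

$$\langle\Omega(g)\rangle_C-\Psi(\bar g)=\int\left[\Psi(1/U)-\ell(1/U)\right]\tilde\mu(dU)\ge0,\tag{26}$$

because the bracket vanishes at both endpoints and is nonpositive where $\tilde\mu$ is negative. This step is a version of the Karlin–Novikoff cut criterion [14]. For $\rho=0$ or $|\rho|=1$, the left side of Eq. (26) is zero.

We can now average over energy, over symmetry classes, or over any other ensemble of matrices $C$ with finite $\langle g\rangle$. The ordinary Jensen inequality gives

$$\langle\Omega(g)\rangle\ge[\Psi(\bar g)]_E\ge\Psi(\langle g\rangle),$$

which is the bound (3). It is sharp, since RMT attains it.

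For the second moment, Eq. (14) gives the excess exactly:

$$\langle g^2\rangle-3\langle g\rangle^2=3\,\mathrm{Var}_E(\bar g)+12\left[\frac{\Delta^2c^2(\Delta Z+c^2)}{Z^4}\right]_E .\tag{27}$$

The first term is the envelope effect of Ref. [5]. The second is caused by partial correlation, and is present even at a single energy. The IPR equals 3 if and only if $\bar g$ is constant and, at almost every energy, the leads are either independent or perfectly correlated.

We can also describe the shape of the deviation. At fixed $C$ with $0<|\rho|<1$, let $I(g)=\int\sqrt U\,e^{-gU/2}\tilde\mu(dU)$. This is $\sqrt{2\pi g}$ times the difference between $P(g|C)$ and the Porter–Thomas density with the same mean.

The function $(\partial_g+U_1/2)(\partial_g+U_2/2)I$ is strictly positive, so by Rolle's theorem $I$ has at most two zeros. By Eqs. (23) and (24), $I$ is positive at both small and large $g$. It must also be negative somewhere, since both densities are normalized. The two densities therefore cross exactly twice: partial correlation always produces an excess of both small and large peaks.

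### D. One lead on a short periodic orbit

Here $c=0$, $s_a=S_\beta$ and $s_b=1$. The function $\bar g$ in Eq. (2) is concave in $(s_a,s_b)$, being proportional to a power mean with exponent $-1/2$. By Eq. (10), $\langle g\rangle$ is therefore nondecreasing in $\beta$ at fixed $\alpha$. It tends to $1/4$ as $\beta\to\infty$.

The moments are $(2n-1)!!\,[(1+S_\beta^{-1/2})^{-2n}]_E$. For small $\beta$, the terms with $l\ne0$ in Eq. (7) are exponentially small on $|E-\theta|\le\pi$. Put $L=\ln(1/\beta)$ and $\lambda=(E-\theta)/\beta$. By Eq. (9), the envelope crosses unity at $\lambda=\pm\Lambda_\pm$, where

$$\kappa_\pm\Lambda_\pm=L-\tfrac12\ln L+\tfrac12\ln(4\pi\kappa_\pm\cos\alpha)+o(1).$$

Near each crossing, $S_\beta\to e^{-\xi}$ with $\xi=\kappa_\pm(|\lambda|-\Lambda_\pm)$.

The integrand differs from the indicator of $S_\beta>1$ by at most $2n\min(S_\beta^{1/2},S_\beta^{-1/2})$. This decays exponentially away from the crossings, so we may take the limit in the difference. We use

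$$\int_{-\infty}^\infty\left[(1+e^{\xi/2})^{-2n}-\Theta(-\xi)\right]d\xi=-2H_{2n-1},$$

where $\Theta$ is the step function and $H_m=\sum_{j=1}^m1/j$. The result is

$$\langle g^n\rangle=(2n-1)!!\,\frac\beta{2\pi}\sum_\pm\frac{L-\frac12\ln L+\frac12\ln(4\pi\kappa_\pm\cos\alpha)-2H_{2n-1}+o(1)}{\kappa_\pm}.\tag{28}$$

For an optimal lead, the limiting coefficients of $\beta L$ in the first two moments are $2/\pi^2\approx0.203$ and $6/\pi^2\approx0.608$. They replace the values 0.16 and 0.37 of Ref. [5].

### E. Leads on different periodic orbits

Take two orbits with the same period, $\beta$ and $\alpha$, and with envelopes shifted by a phase $\delta$. Again $c=0$. Both envelopes are smoothed by the same measure $\nu$ in Eq. (10), so the mean $\langle g\rangle_\delta$ is nondecreasing in $\beta$.

For $\delta=0$ we have $g=S_\beta r/4$ in distribution. Equation (10) then shows that $\langle\Omega(g)\rangle$ is nonincreasing in $\beta$ for every convex $\Omega$. The same holds for mirror-symmetric leads, where $g=S_\beta r/2$ and $\beta$ refers to the symmetry-reduced orbit.

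For $0<\delta<2\pi$ and small $\beta$, the mean is dominated by the energies at which the two envelopes cross. Put $p_\pm=\kappa_\pm/\pi$. Between maxima separated by $\delta$, write $E-\theta_a=p_-\delta+\beta\xi$. By Eq. (9),

$$s_a\simeq B_-e^{-\kappa_+\xi},\qquad s_b\simeq B_+e^{\kappa_-\xi},\qquad B_\pm=2\sqrt{\frac{\pi\cos\alpha}{\beta\delta p_\pm}}\;e^{-\pi p_+p_-\delta/\beta}.$$

The bound $\bar g\le\min(s_a,s_b)$ justifies taking the limit under the integral. It also shows that the other terms of Eq. (7) change the total by an exponentially small fraction.

A Beta integral gives $\int\bar g\,d\xi=\frac2\pi B_+^{p_+}B_-^{p_-}\,\Gamma(2p_+)\Gamma(2p_-)$. Multiplying by $\beta/2\pi$ and adding the second crossing, we obtain

$$\langle g\rangle_\delta\simeq\mathcal G(\delta)+\mathcal G(2\pi-\delta),\qquad\mathcal G(\delta)=\frac{4\alpha}{\pi\sin2\alpha}\sqrt{\frac{\beta\cos\alpha}{\pi\delta\,p_+^{p_+}p_-^{p_-}}}\;e^{-(\pi^2-4\alpha^2)\delta/4\pi\beta}.\tag{29}$$

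At $\alpha=0$ the exponent agrees with Ref. [5], but there is an additional factor $\sqrt\beta$. For $\alpha\ne0$ the lead width changes the exponential rate itself.

### F. Leads on the same periodic orbit

For a dot without symmetry, Eqs. (7), (8), (11) and (18) give the statistics at all $\beta$, $\alpha_a$ and $\alpha_b$.

Consider first $\beta\to0$ with $E=\theta+\beta\lambda$. The matrix $\beta C/2\pi$ converges to the rank-one term $l=0$, with an exponentially small error. At the scarring energies the two leads therefore become perfectly correlated, whatever their widths. Reference [5] modeled non-optimal leads by a common envelope with a reduced correlation. In this limit the situation is the reverse: the envelopes differ, while the correlation is complete.

Dominated convergence, using $g\le x^2$ and Eq. (9), gives

$$\langle g^n\rangle\simeq(2n-1)!!\left(\frac{2\pi}\beta\right)^{n-1}\int\left(\frac{f_{\alpha_a}f_{\alpha_b}}{f_{\alpha_a}+f_{\alpha_b}}\right)^nd\lambda .\tag{30}$$

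The limiting mean equals $1/2$ only if $\alpha_a=\alpha_b$, and is smaller otherwise.

For matched leads, $\alpha_a=\alpha_b$, there is an exact relation at every $\beta$. The combinations $(x\pm y)/\sqrt2$ are independent, with variances $s_a\pm c$. These variances select the even and odd $l$ in Eqs. (7) and (8). With $\varepsilon=(E-\theta)/2$,

$$s_a+c=S_{\beta/2}(\varepsilon),\qquad s_a-c=S_{\beta/2}(\varepsilon+\pi).$$

These are the envelopes of two out-of-phase orbits with exponent $\beta/2$. Direct substitution in Eq. (1) shows that

$$g(x,y)+g\!\left(\frac{x+y}{\sqrt2},\frac{x-y}{\sqrt2}\right)=\frac{x^2+y^2}4 .$$

Averaging this identity gives the duality

$$\langle g\rangle_{\rm same\ orbit}(\beta)=\frac12-\langle g\rangle_{\delta=\pi}(\beta/2).\tag{31}$$

By Section III E, the mean height falls monotonically from $1/2$ to $1/4$ as $\beta$ increases. The $\beta$-independent value $1/2$ of Ref. [5] is exact for mirror-symmetric leads, but without that symmetry it holds only as $\beta\to0$.

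For optimal leads, the two limits are

$$\frac12-\langle g\rangle\simeq\frac{4\sqrt\beta}{\pi^2}\,e^{-\pi^2/2\beta}\quad(\beta\to0),\qquad\langle g\rangle=\frac14+\frac34e^{-\beta/2}+O(e^{-\beta})\quad(\beta\to\infty).\tag{32}$$

The first follows from Eqs. (29) and (31). The second follows from Eq. (13), which gives $\bar g=s_a/4+3c^2/16s_a+O(c^4)$, together with $[c^2]_E=\sum_m\operatorname{sech}\beta(m+\frac12)$.

The effect is substantial. The full horizontal orbit of the stadium has $\beta\approx3.52$. In an asymmetric dot with an equally unstable orbit, the two-term large-$\beta$ formula gives a mean of about 0.38, rather than 0.50.

The tail for matched leads is set by the smallest value of $U_1=4/(s_a+|c|)$. Equations (23) and (25) give, at every $\beta$,

$$\ln\mathrm{Prob}(g>G)\simeq-\frac{2G}{\max_\varepsilon S_{\beta/2}(\varepsilon)}\qquad(G\to\infty).\tag{33}$$

## IV. Analytic checks

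We have performed no numerical simulations, but several comparisons with published results are possible.

1. At $c=0$, Eq. (13) reduces to Eq. (2). As $\rho\to0$ the endpoints $U_1$ and $U_2$ merge at $N_\infty^2$, and Eq. (18) becomes the Porter–Thomas law.

2. For $s_a=s_b=1$, Eq. (13) gives $\bar g=\frac14(1+\frac34\rho^2)+O(\rho^4)$, in agreement with Ref. [7].

3. For $\alpha=0$ and small $\beta$, the maximum of $\beta S_\beta$ tends to $\Gamma(1/4)^2/\sqrt{2\pi}\approx5.24$. This is the numerical constant of Ref. [5], and Eq. (33) then reproduces the tail exponent found there.

4. Dropping the $o(1)$ term in Eq. (28) and setting $\alpha=0$, $\beta=10^{-3}$ gives $\langle g\rangle\approx0.16\,\beta L$ and $\langle g^2\rangle\approx0.33\,\beta L$. This suggests that the coefficients in Ref. [5] are effective values at finite $\beta$.

5. The six stadium IPR values tabulated in Ref. [5] range from 3.02 to 6.44, consistent with Eq. (3). The same-orbit data there use mirror-symmetric leads, so they do not test Eq. (31).

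## V. Conclusion

We have determined the peak height statistics of a time-reversal invariant dot for an arbitrary covariance of the two lead amplitudes. The integer moments are algebraic, and the distribution is a superposition of Porter–Thomas laws over a finite range, with an explicit weight. The signs of that weight imply that RMT gives the weakest fluctuations compatible with a given mean. The enhancement previously found for particular orbits therefore holds for every short-time dynamics.

The results rest on the Gaussian assumption (4), which we have not derived from a microscopic Hamiltonian. They concern single-channel leads and single-level transport, and we have not proved a corresponding bound in a magnetic field. Within these limits Eq. (3) has a direct use. An IPR significantly below 3 cannot be explained by any choice of orbits, lead positions or barrier heights. It must come from something outside the model, such as thermal averaging, extra channels, broken time-reversal symmetry or finite-size corrections.

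## Appendix: Convexity of the well

Up to a positive factor and an additive constant, $F_+$ equals

$$V(w)=\cosh2(w-w_0)-2\rho\cosh w,\qquad0<\rho<1 .$$

We show that $V$ has a single critical point, and that its value is a strictly convex function of $W^2$.

If $w_0=0$, the only critical point is $w=0$, where $V''=4-2\rho>0$. In this case $V=1+W^2/2-2\rho\sqrt{1+W^2/4}$, which is strictly convex in $W^2$.

Now let $w_0>0$. Write two points of equal height as $w=M\pm d$, and put $m=M-w_0$ and $D=\cosh d$. Equality of the heights means

$$D\sinh2m=\rho\sinh M .\tag{A1}$$

The critical points of $V$ are the solutions with $D=1$.

There is no solution with $m\le0$. Such a solution would need $m<0$ and $M<0$, but then $|M|<|m|$, which contradicts Eq. (A1). Hence $0<2m<M$. Define

$$h=\coth M,\qquad\chi=2\coth2m-h,\qquad\tau=\tanh^2d,\qquad\epsilon=1-\tau,$$

so that $\chi>h>1$ and $0\le\tau<1$.

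The function

$$\frac{\sinh M}{\sinh2m}=\frac{\cosh w_0}{2\cosh m}+\frac{\sinh w_0}{2\sinh m}$$

decreases from infinity to zero as $m$ increases from zero. Equation (A1) therefore has exactly one solution for each $D\ge1$. In particular the critical point is unique, and there $V''=2\chi\sinh2m>0$.

Along the family of solutions, $dD/dm=-\chi D$, and

$$V=\cosh2m\,(2D^2-1)-2\rho D\cosh M,\qquad W^2=4(D^2-1)\cosh^2M .$$

Put $X=\chi^2-\tau$ and $Y=h\chi-\tau$, so that $X>Y>0$. Differentiating and using Eq. (A1),

$$\frac{dV}{dm}=-2D^2X\sinh2m,\qquad\frac{dW^2}{dV}=4J,\qquad J=\frac{\cosh^2M}{\sinh2m}\,\frac{\chi-\tau/h}{\chi^2-\tau}.\tag{A2}$$

Since $V$ decreases with $m$, it suffices to show that $J$ strictly increases with $m$.

The dependence through $\tau$ has the required sign, because $\partial_\tau\ln J=1/X-1/Y<0$ and $d\tau/dm<0$. At fixed $\tau$ we use $dh/dm=1-h^2$ and $d\chi/dm=-(X+2Y-3\epsilon)$ to obtain

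$$\partial_m\ln J=\frac2h-\chi-h+(X+2Y-3\epsilon)\left(\frac{2\chi}X-\frac hY\right)-\frac{\tau(h-1/h)}Y .$$

The identities

$$\chi Y=hX-\tau(\chi-h),\qquad hX=(\chi+\tau/h)Y+\tau^2/h-h\tau$$

reduce this to

$$\partial_m\ln J=h+\frac{1+\epsilon}h-\frac{4\tau(\chi-h)+6\epsilon\chi}X+\frac{\epsilon(3h+\tau/h)}Y .\tag{A3}$$

The first identity also gives $1/Y\ge\chi/(hX)$. Hence $X\,\partial_m\ln J\ge T(\chi)$, where

$$T(\chi)=\left(h+\frac{1+\epsilon}h\right)(\chi^2-\tau)-4\tau(\chi-h)-\epsilon\chi\left(3-\frac\tau{h^2}\right).$$

Regard $T$ as a polynomial in $\chi$ at fixed $h$ and $\tau$. Since $h>1$ and $\epsilon+\tau=1$,

$$T(h)=h^3-\epsilon h-\tau/h>0 .$$

For $\chi\ge h$,

$$T'(\chi)>2+2(1+\epsilon)-4\tau-3\epsilon=3\epsilon>0 .$$

Thus $T>0$ for all $\chi\ge h$, and $J$ strictly increases with $m$. It follows that $W^2$ is an increasing, strictly concave function of $V$. Its inverse is strictly convex, and so is $\Phi$.

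## References

[1] R. A. Jalabert, A. D. Stone and Y. Alhassid, Phys. Rev. Lett. **68**, 3468 (1992).

[2] Y. Alhassid and C. H. Lewenkopf, Phys. Rev. Lett. **75**, 3922 (1995); arXiv:cond-mat/9609080.

[3] L. Shepp, SIAM Rev. **6**, 459 (1964).

[4] E. E. Narimanov, N. R. Cerruti, H. U. Baranger and S. Tomsovic, Phys. Rev. Lett. **83**, 2640 (1999).

[5] L. Kaplan, *Periodic orbit effects on conductance peak heights in a chaotic quantum dot*, arXiv:nlin/0003013. For the underlying scar theory see L. Kaplan and E. J. Heller, Ann. Phys. (N.Y.) **264**, 171 (1998); Phys. Rev. E **59**, 6609 (1999).

[6] E. R. Mucciolo, V. N. Prigodin and B. L. Altshuler, Phys. Rev. B **51**, 1714 (1995).

[7] R. O. Vallejos, C. H. Lewenkopf and E. R. Mucciolo, arXiv:cond-mat/9905023, Sec. IV A.

[8] E. E. Narimanov, H. U. Baranger, N. R. Cerruti and S. Tomsovic, arXiv:cond-mat/0101034, Sec. IV.

[9] S. C. Creagh, S.-Y. Lee and N. D. Whelan, arXiv:nlin/0107006; S.-Y. Lee and S. C. Creagh, arXiv:nlin/0304018.

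[10] A. M. Smith and L. Kaplan, arXiv:0907.5037; arXiv:1006.5733.

[11] S. Nonnenmacher and A. Voros, J. Phys. A **30**, 295 (1997); F. Faure, S. Nonnenmacher and S. De Bièvre, Commun. Math. Phys. **239**, 449 (2003).

[12] B. Grigelionis, Lithuanian Math. J. **39**, 33 (1999).

[13] L. D. Landau and E. M. Lifshitz, *Mechanics*, §12.

[14] S. Karlin and A. Novikoff, Pacific J. Math. **13**, 1251 (1963).
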